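\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ma}{\mathcal}
\newcommand{\s}{\subseteq}

\begin{document}
\title{Degenerate Tur\'an densities of sparse hypergraphs\\ beyond three edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fix integers $r>k\ge2$ and $e\ge3$. Let $f_r(n,v,e)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which no $e$ edges span at most $v$ vertices, and let
$$\pi(r,k,e):=\lim_{n\to\infty}\frac{f_r(n,er-(e-1)k,e)}{n^k}.$$
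Shangguan and Tamo proved that $\pi(r,2,3)=1/(r^2-r-1)$, and asked about the existence and the value of this limit in general. We show that it equals $1/(k!\binom rk-\frac{k!}2)$ for every odd $e$, and $1/(k!\binom rk)$ for every even $e$ when $r\ge4$. The case $k=2$ of these formulas is a recent result of Chao, Huang and Liu.

For the remaining case of triple systems with even $e$, we prove that
$$\pi(3,2,e)=\frac3{16}\qquad\text{for every even $e\ge8$ not divisible by $3$}.$$
For $e=8$ this confirms a conjecture of Pikhurko and Sun. Together with earlier work, these results show that the limit always exists, and give its value unless $r=3$ and $e\in\{12,18,24,\ldots\}$.
\end{abstract}

\section{Introduction}

\noindent A basic task of extremal combinatorics is to find how many edges a hypergraph can have when certain small subhypergraphs are forbidden. We study the version due to Brown, Erd\H{o}s and S\'os \cite{BES}, where the forbidden objects are specified only by their numbers of edges and vertices.

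An {\it $r$-graph} is a family of $r$-element sets, called edges. Let $f_r(n,v,e)$ be the largest size of an $r$-graph on $n$ vertices in which no $e$ edges span at most $v$ vertices. For fixed $r>k\ge2$ and $e\ge2$, it was shown in \cite{BES} that $f_r(n,er-(e-1)k,e)=\Theta(n^k)$. Following Shangguan and Tamo \cite{ST}, we call
$$\pi(r,k,e):=\lim_{n\to\infty}\frac{f_r(n,er-(e-1)k,e)}{n^k}$$
the {\it degenerate Tur\'an density}. R\"odl's packing theorem \cite{Rodl} settles the case $e=2$, and Glock \cite{Glock} proved that $\pi(3,2,3)=1/5$. The main theorem of \cite{ST} is that $\pi(r,2,3)=1/(r^2-r-1)$ for all $r\ge4$. That paper also gives the upper bound $1/(k!\binom rk-\frac{k!}2)$ for $e=3$ and every $k$, and raises the following question.

\begin{question}[\cite{ST}]\label{question}
Does $\pi(r,k,e)$ exist for all $r>k\ge2$ and $e\ge3$, and what is it equal to?
\end{question}

The next two subsections state our results. Section \ref{related} compares them with the work that followed \cite{ST}.

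\medskip
\noindent{\it\textbf{Notations.}} Throughout, $r>k\ge2$ and $e\ge3$ are fixed, $d:=r-k$ and $R:=\binom rk$. Intervals consist of integers. For an $r$-graph $\ma A$, let $V(\ma A)$ be the union of its edges and $\partial_j\ma A$ the family of $j$-sets lying in an edge. For nonempty $\ma A$ put
$$\delta(\ma A):=d|\ma A|+k-|V(\ma A)|.$$
We call $\ma A$ a {\it configuration} if $\delta(\ma A)\ge0$, and {\it dense} if $\delta(\ma A)\ge1$. An $r$-graph is {\it $e$-free} if it contains no configuration with exactly $e$ edges, so $f_r(n,er-(e-1)k,e)$ is the largest size of an $e$-free $r$-graph on $[n]$. An $e$-free $r$-graph is {\it clean} if it has no dense subgraph with at most $e$ edges.

\subsection{The exact value of $\pi(r,k,e)$ when $e$ is odd or $r\ge4$}

\noindent Our first result shows that the upper bound of \cite{ST} for three edges is the true value for every odd number of edges. For $r\ge4$, the density depends on $e$ only through its parity.

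\begin{theorem}\label{general}
For all integers $r>k\ge2$ and $e\ge3$,
$$\pi(r,k,e)=\begin{cases}\dfrac1{k!\binom rk-\frac{k!}2}&\text{if $e$ is odd},\\[4mm]
\dfrac1{k!\binom rk}&\text{if $e$ is even and $r\ge4$}.\end{cases}$$
\end{theorem}

Delcourt and Postle \cite{DP} proved that $\pi(3,2,e)$ always exists. Hence the existence part of Question \ref{question} has a positive answer for all parameters.

For the upper bound we pass to a clean subgraph and split it into small configurations, each of which holds many $k$-sets. A pigeonhole argument shows that the incidence graph between these configurations and their $k$-sets is a forest, so few $k$-sets are counted twice.

\subsection{The exact value of $\pi(3,2,e)$ for even $e$ not divisible by $3$}

\noindent Triple systems with even $e$ behave differently. Only two values with $e\ge4$ were known, namely $\pi(3,2,4)=7/36$ \cite{GJKKLP} and $\pi(3,2,6)=61/330$ \cite{GKLPS}. Pikhurko and Sun \cite{PS} proved that $\pi(3,2,8)\ge3/16$ and conjectured equality. We prove their conjecture and find infinitely many further values.

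\begin{theorem}\label{triple}
For every even integer $e\ge8$ we have $\pi(3,2,e)\le\frac3{16}$. Equality holds whenever $3\nmid e$.
\end{theorem}

We do not determine $\pi(3,2,e)$ for $e\in\{12,18,24,\ldots\}$; see Remark \ref{open}. The only external result in the proofs is the following lemma, which is used for the lower bounds.

\begin{lemma}[Theorem 3.1 of \cite{GJKKLP}]\label{packing}
Let $\ma F$ be a nonempty clean $r$-graph and let $\partial_k\ma F\s\ma J\s\binom{V(\ma F)}k$. Suppose that $\binom{V(\ma A)}k\s\ma J$ for every configuration $\ma A\s\ma F$ with at most $e/2$ edges. Then
$$\liminf_{n\to\infty}\frac{f_r(n,er-(e-1)k,e)}{n^k}\ge\frac{|\ma F|}{k!\,|\ma J|}.$$
\end{lemma}

\begin{construction}
Let $q$ be a positive integer not dividing $e$. The lower bounds are obtained in three steps, detailed in Section \ref{lower}.
\begin{itemize}
\item[\rm(1)] Take a small pair $(\ma F,\ma J)$ in which every configuration spanning a $k$-set outside $\ma J$ has size divisible by $q$.
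\item[\rm(2)] Place many copies of $\ma F$ at random so that their $k$-sets outside $\ma J$ fall into one small family. This keeps the divisibility property, at least doubles the least size of such a configuration, and barely changes $|\ma J|/|\ma F|$.
\item[\rm(3)] Repeat step {\rm(2)} until Lemma \ref{packing} applies.
\end{itemize}
\end{construction}

\subsection{Outline of the paper}

\noindent Section \ref{related} reviews earlier results and methods. Section \ref{tools} proves two lemmas on clean hypergraphs. The upper bounds of Theorems \ref{general} and \ref{triple} are proved in Sections \ref{upper1} and \ref{upper2}, and the lower bounds in Section \ref{lower}.

\section{Related work}\label{related}

\subsection{The case $k=2$}

\noindent Shangguan \cite{Sh} extended the existence theorem of \cite{DP} to $\pi(r,2,e)$ for every $r$. The value was found for $e=4$ by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{GJKKLP}, for $e\in\{5,6,7\}$ by Glock, Kim, Lichev, Pikhurko and Sun \cite{GKLPS}, and for $e=8$, $r\ge4$ in \cite{PS}. Wang and Zeng \cite{WZ} treated even $e$ with $r\ge2+\sqrt{3e/2-4}$.

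Bodn\'ar, Pikhurko, Sun, Wang and Zeng \cite{BPSWZ} gave computer-assisted proofs that $\pi(3,2,9)=1/5$ and $\pi(3,2,8)\le5053/26544$. They also report that a preprint of Chao, Huang and Liu \cite{CHL} determines all remaining values of $\pi(r,2,e)$, except when $r=3$ and $e\ge8$ is even. Thus {\it the case $k=2$ of Theorem \ref{general} is not new}. We know \cite{CHL} only through this report, so we cannot exclude further overlap with Theorem \ref{general} or with our methods. Theorem \ref{triple} lies entirely in the range that \cite{BPSWZ} records as open.

\subsection{The case $k\ge3$}

\noindent The values for $e\in\{3,4\}$ were found in \cite{GJKKLP}. Letzter and Sgueglia \cite{LS} found the value for even $e$ when $r\ge k+(e^3k!)^{1/k}$, and proved that the limit exists for $e\in\{5,7\}$. Theorem \ref{general} replaces their condition on $r$ by $r\ge4$, which cannot be dropped, and covers every odd $e$.

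\subsection{Earlier ideas used here}

\noindent Three ideas come from \cite{GJKKLP,GKLPS}: grouping edges into clusters, charging the clusters to pairs of vertices, and recording the sizes of the configurations that span a pair. In Lemma \ref{cleaning}, the first step follows the cleaning lemma of \cite{LS}, and the study of the edges meeting a largest dense subgraph adapts \cite{DP,Sh}. Constructions in which many small configurations share their uncovered pairs appear in \cite{Glock,GKLPS,PS,BPSWZ}. Reserving a random family for the $k$-sets outside $\ma J$ is taken from the proof of Lemma \ref{packing} in \cite{GJKKLP}.

\section{Two lemmas on clean hypergraphs}\label{tools}

\subsection{Walks}

\noindent If $\ma A$ and $\ma B$ are nonempty and edge disjoint, then
\begin{equation}\label{glue}
\delta(\ma A\cup\ma B)=\delta(\ma A)+\delta(\ma B)+|V(\ma A)\cap V(\ma B)|-k.
\end{equation}

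\begin{fact}\label{modular}
Let $\ma A,\ma B$ be configurations in a clean $r$-graph that share an edge and satisfy $|\ma A\cup\ma B|\le e$. Then $\ma A\cup\ma B$ and $\ma A\cap\ma B$ are configurations, and $V(\ma A\cap\ma B)=V(\ma A)\cap V(\ma B)$.
\end{fact}

\begin{proof}
We have
$$\delta(\ma A\cup\ma B)+\delta(\ma A\cap\ma B)=\delta(\ma A)+\delta(\ma B)+\big(|V(\ma A)\cap V(\ma B)|-|V(\ma A\cap\ma B)|\big).$$
The two terms on the left are at most $0$ and the three on the right are at least $0$, so all vanish.
\end{proof}

\begin{definition}
A {\it walk} is a sequence of configurations $\ma W_1,\ldots,\ma W_s$, together with $k$-sets $T_1,\ldots,T_{s-1}$ called its joints, such that
$$\ma W_i\cap\ma W_{i+1}=\emptyset,\qquad T_i\s V(\ma W_i)\cap V(\ma W_{i+1}),\qquad T_i\ne T_{i+1}$$
whenever these are defined. Its length is $\sum_i|\ma W_i|$.
\end{definition}

Only consecutive members of a walk are required to be edge disjoint.

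\begin{lemma}\label{walk}
A clean $r$-graph has no walk of length $e$.
\end{lemma}

\begin{proof}
Suppose there is one, and put $\ma U_j=\ma W_1\cup\cdots\cup\ma W_j$. We show by induction that $\ma W_1,\ldots,\ma W_j$ are pairwise edge disjoint, so that $\ma U_j$ is a configuration by \eqref{glue}. For $j=s$ this contradicts $e$-freeness.

The statement is clear for $j\le2$. Suppose it holds up to $j\ge2$, but $\ma W_{j+1}$ shares an edge with $\ma U_{j-1}$. By Fact \ref{modular}, $\ma U_{j-1}\cup\ma W_{j+1}$ is a configuration. It is edge disjoint from $\ma W_j$, and both span $T_{j-1}\cup T_j$, which has at least $k+1$ vertices. By \eqref{glue}, $\ma U_{j+1}$ is dense, although it has at most $e$ edges.
\end{proof}

\subsection{Passing to a clean subgraph}

\begin{lemma}\label{cleaning}
Fix $0<\lambda\le R$ and let $n$ be sufficiently large. Every $e$-free $r$-graph $\ma H$ on $[n]$ with $|\ma H|>\frac1\lambda\binom nk+e^2\binom n{k-1}$ has a clean subgraph $\ma F$ with
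$$\lambda|\ma F|>\frac{n-k+1}k\,|\partial_{k-1}\ma F|.$$
\end{lemma}

\begin{proof}
Call a dense subgraph {\it graded} if it has fewer than $e$ edges and these can be ordered so that every initial segment is a configuration. Take a maximal family of edge disjoint graded subgraphs, and assign to each a $(k-1)$-subset of its first edge. Suppose that $e$ members receive the same set. List their edges member by member. By \eqref{glue}, the first $e$ edges of the list form a configuration, which is impossible. So the family has at most $e^2\binom n{k-1}$ edges in total. Delete them; no graded subgraph remains.

Put $\theta=\frac{n-k+1}{k\lambda}$. More than $\theta\binom n{k-1}$ edges are left. While some $(k-1)$-set lies in at least one and at most $\theta$ edges, delete these edges. This never decreases the number of edges minus $\theta$ times the size of the $(k-1)$-shadow. Hence the final $r$-graph $\ma F$ has $|\ma F|>\theta|\partial_{k-1}\ma F|$, and every member of $\partial_{k-1}\ma F$ lies in more than $\theta$ of its edges. It remains to show that $\ma F$ is clean.

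Suppose not. Among the dense subgraphs of $\ma F$ with at most $e$ edges, let $\ma A$ be a largest one, and put $V=V(\ma A)$. Then $|\ma A|<e$, and no edge outside $\ma A$ has $k$ or more vertices in $V$. Let $\ma L$ consist of the edges with exactly $k-1$ vertices in $V$, and call two of them adjacent if they meet outside $V$.

Consider a component of $\ma L$ with $m$ edges, and add these to $\ma A$ in a connected order. The first lowers $\delta$ by one and the others do not lower it, so every stage is a configuration. Thus $|\ma A|+m<e$. The last stage is not dense, by the choice of $\ma A$, so the component has at least $dm+1$ vertices outside $V$. Summing over the components gives $|\ma L|\le en/(de+1)$.

Put $M=\binom r{k-1}$, so that $kR=(d+1)M$. Counting the edges through the members of $\partial_{k-1}\ma A$ gives
$$\frac{n-k+1}{(d+1)M}\,|\partial_{k-1}\ma A|\le\theta|\partial_{k-1}\ma A|\le\frac{en}{de+1}+eM.$$
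Since $n$ is large,
\begin{equation}\label{smallshadow}
|\partial_{k-1}\ma A|<(1+1/d)M.
\end{equation}
Two edges sharing more than $k$ vertices would form a graded subgraph. So there are no such edges, and $|\ma A|\ge3$. If $d\ge2$, then $M\ge\binom{k+2}3\ge2k$. Any three edges of $\ma A$ then give $|\partial_{k-1}\ma A|\ge3M-3k\ge3M/2$, contradicting \eqref{smallshadow}.

Let $d=1$. As $\ma A$ is not graded, it has edges $E,E'$ with $|E\cap E'|\le k-1$. They contain at least $2M-1$ sets of size $k-1$. By \eqref{smallshadow}, $|E\cap E'|=k-1$ and every member of $\partial_{k-1}\ma A$ lies in $E$ or in $E'$. For $k\ge3$ this is impossible, since a third edge has a vertex outside $E$ and a vertex outside $E'$, and one of its $(k-1)$-subsets contains both. For $k=2$ we get $|V|=5$, so $|\ma A|\ge4$ and two triples of $\ma A$ share a pair. Any order beginning with these two shows that $\ma A$ is graded, a contradiction.
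\end{proof}

\section{Proof of Theorem \ref{general}, the upper bound}\label{upper1}

\noindent Assume that $e$ is odd or $r\ge4$. Put $\lambda=R-\frac12$ for odd $e$ and $\lambda=R$ for even $e$. Let $\ma F$ be a clean $r$-graph on $[n]$, and give each $k$-set $T\s[n]$ the weight
$$w(T):=\frac1k\Big|\binom T{k-1}\cap\partial_{k-1}\ma F\Big|.$$
Then $w(T)\le1$, with equality for $T\in\partial_k\ma F$. The weight of a family is the sum of the weights of its members. The total weight is $\frac{n-k+1}k|\partial_{k-1}\ma F|$, so by Lemma \ref{cleaning} it suffices to prove
\begin{equation}\label{goal1}
\sum_Tw(T)\ge\lambda|\ma F|.
\end{equation}

\subsection{Chains}

\noindent For a configuration $\ma A$ with $m$ edges and a $k$-set $T$, let
$$C_{\ma A}(T):=\{|\ma B|:\ma B\s\ma A\text{ is a configuration and }T\s V(\ma B)\}\s[1,m].$$

\begin{definition}
We say that $\ma A$ holds $T$ if $|C_{\ma A}(T)|>m/2$, or if $e$ is even and $C_{\ma A}(T)\supseteq(m/2,m]$. Let $Q(\ma A)$ be the family of $k$-sets held by $\ma A$. A chain is a sequence $E_1,\ldots,E_m$ of distinct edges of $\ma F$ in which every $E_{i+1}$ contains a member of $Q(\ma A_i)$, where $\ma A_i=\{E_1,\ldots,E_i\}$. It is short if $m=1$, or if $m=2$ and $e$ is odd.
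\end{definition}

We identify a chain with $\ma A_m$. By \eqref{glue} every $\ma A_i$ is a configuration. As $\ma F$ is clean, $m<e$ and $|E_{i+1}\cap V(\ma A_i)|=k$. A short chain $\ma A$ has $Q(\ma A)=\partial_k\ma A$, of weight $R$ or $2R-1$, which is at least $\lambda|\ma A|$.

\begin{lemma}\label{surplus}
If a chain $\ma A$ is not short, then $w(Q(\ma A))\ge\lambda|\ma A|+1$.
\end{lemma}

\begin{proof}
First we check that
\begin{equation}\label{monotone}
Q(\ma A_i)\cup\binom{E_{i+1}}k\s Q(\ma A_{i+1}).
\end{equation}
If $T\in Q(\ma A_i)$, then $C_{\ma A_{i+1}}(T)\supseteq C_{\ma A_i}(T)\cup\{i+1\}$. If $T\s E_{i+1}$, then $C_{\ma A_{i+1}}(T)\supseteq\{1\}\cup(1+C_{\ma A_i}(T_0))$, where $T_0\in Q(\ma A_i)$ lies in $E_{i+1}$. Both sets have at least $i/2+1$ elements, which proves \eqref{monotone}.

Put $x_i=w(Q(\ma A_i))-(R-1)i-1$. Each new edge brings $R-1$ new $k$-sets of weight one, so $x_i$ is nondecreasing. Writing $m=|\ma A|$, we need $x_m\ge m/2$ for odd $e$ and $x_m\ge m$ for even $e$.

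Let $a=\frac1k\binom r{k-1}-1$ and $\mu=ad$, so that $(a+1)(d+1)=R$. If $d=1$ then $\mu=(k-1)/2$, and if $d\ge2$ then $\mu\ge2$. Each edge after the first brings at least $ka$ new $(k-1)$-sets, so $|\partial_{k-1}\ma A_j|\ge k(ja+1)$. Each of these sets lies in $jd+1$ of the $k$-subsets of $V(\ma A_j)$. Hence
\begin{equation}\label{weight}
w\Big(\binom{V(\ma A_j)}k\Big)\ge(ja+1)(jd+1)=(R-1)j+1+\mu j(j-1).
\end{equation}
Take $j=\lceil m/2\rceil$ for odd $e$ and $j=\lfloor m/2\rfloor+1$ for even $e$. Every $k$-set $T\s V(\ma A_j)$ has $C_{\ma A}(T)\supseteq[j,m]$, so it is held by $\ma A$. Adding the $k$-subsets of the later edges, we obtain
\begin{equation}\label{first}
x_m\ge\mu j(j-1).
\end{equation}
We also have
\begin{equation}\label{second}
x_3\ge4\mu\quad\text{if $E_3$ shares $k$ vertices with $E_1$ or with $E_2$.}
\end{equation}
Indeed, say that $|E_2\cap E_3|=k$. All $k$-subsets $T$ of $E_1\cup E_2$ and of $E_2\cup E_3$ have $\{2,3\}\s C_{\ma A_3}(T)$. By \eqref{weight}, each of these two families has weight at least $2R-1+2\mu$. Their intersection is $\binom{E_2}k$, which gives \eqref{second}.

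Suppose that $e$ is odd, so $m\ge3$ and $\mu\ge1/2$. Since $Q(\ma A_2)=\partial_k\ma A_2$, \eqref{second} applies and gives $x_m\ge2$. This suffices for $m\le4$. For $m\ge5$ we have $j\ge3$, and \eqref{first} gives $x_m\ge j\ge m/2$.

Suppose that $e$ is even, so $m\ge2$ and $\mu\ge1$. Then \eqref{first} gives $x_m\ge m$ unless $m=3$ and $\mu<3/2$, which forces $(r,k)=(4,3)$. In that case either \eqref{second} applies, or $E_3$ contains both vertices of $E_1\triangle E_2$. In the latter case all ten triples in $E_1\cup E_2$ have weight one, and $x_3\ge x_2=3$.
\end{proof}

\subsection{The incidence graph is a forest}

\begin{lemma}\label{forest}
Given a family of edge disjoint chains, join each chain $\ma A$ to the members of $Q(\ma A)$. The resulting bipartite graph has no cycle.
\end{lemma}

\begin{proof}
Suppose that $T_0,\ma B_1,T_1,\ldots,\ma B_s,T_s=T_0$ is a cycle, and extend it periodically to all integer indices. Put $m_i=|\ma B_i|$, and define $p_i$ by $p_0=0$ and $p_i-p_{i-1}=m_i$. The sets
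$$X=\bigcup_i\{p_i-a:a\in C_{\ma B_i}(T_i)\},\qquad Y=\bigcup_j\{p_{j-1}+b:b\in C_{\ma B_j}(T_{j-1})\}$$
have period $p_s$. The $i$-th part of $X$ lies in $[p_{i-1},p_i)$ and the $i$-th part of $Y$ lies in $(p_{i-1},p_i]$. Each of these two parts has at least $m_i/2$ elements.

We claim that $y-x=e$ for some $x\in X$ and $y\in Y$. If some part has more than $m_i/2$ elements, this follows from the pigeonhole principle modulo $p_s$. Otherwise $e$ and all $m_i$ are even, and $C_{\ma B_i}(T_i)=C_{\ma B_i}(T_{i-1})=(m_i/2,m_i]$ for all $i$. Choose $i\le j$ with $p_j-p_{i-1}\ge e$ and $j-i$ minimal. Then $z=p_j-p_{i-1}-e$ is even and smaller than both $m_i$ and $m_j$. So $x=p_{i-1}+z/2$ and $y=p_j-z/2$ are as claimed.

Write $x=p_i-a$ and $y=p_{j-1}+b$ as in the definitions of $X$ and $Y$. Since $m_i<e$, we have $j>i$. Take configurations $\ma B'\s\ma B_i$ and $\ma B''\s\ma B_j$ of sizes $a$ and $b$ that span $T_i$ and $T_{j-1}$, respectively. Then $\ma B',\ma B_{i+1},\ldots,\ma B_{j-1},\ma B''$ is a walk of length $e$, contradicting Lemma \ref{walk}.
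\end{proof}

\subsection{Establishing the upper bound of $\pi(r,k,e)$}

\noindent Partition $\ma F$ by repeatedly removing a longest chain from the remaining edges. The short chains come last, and no edge of a later chain contains a set held by an earlier one. A short chain holds only subsets of its edges. Hence no set held by a short chain is held by any other chain.

Root each tree of the forest of Lemma \ref{forest} at a chain, and list the chains by their distance from the root. Each $Q(\ma A)$ then has at most one member in common with the union of the earlier families, and none if $\ma A$ is short. By Lemma \ref{surplus}, each chain $\ma A$ contributes new $k$-sets of total weight at least $\lambda|\ma A|$. This proves \eqref{goal1}. \hfill$\square$

\section{Proof of Theorem \ref{triple}, the upper bound}\label{upper2}

\noindent In this section $r=3$, $k=2$, $e\ge8$ is even, and $\ma F$ is a clean $3$-graph. Note that $\frac{n-1}2|\partial_1\ma F|\ge\binom{|V(\ma F)|}2$ when $V(\ma F)\s[n]$. By Lemma \ref{cleaning} with $\lambda=8/3$, it therefore suffices to prove
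\begin{equation}\label{goal2}
3\binom{|V(\ma F)|}2\ge8|\ma F|.
\end{equation}

\subsection{Cells and clusters}

\noindent A {\it diamond} is a subgraph $\{abx,aby\}$, and its {\it axis} is the pair $xy$. Single edges and diamonds are called {\it light cells}. A pair is {\it light in} $\ma U\s\ma F$ if it lies in the vertex set of a light cell contained in $\ma U$. A light pair is {\it covered} if it lies in an edge of $\ma U$, and {\it open} otherwise. Let $s(\ma U)$ and $u(\ma U)$ be the numbers of covered and open pairs, and put
$$\psi(\ma U):=3s(\ma U)+2u(\ma U)-8|\ma U|.$$

Call two light cells adjacent if their vertex sets share a pair. A nonempty subgraph is {\it connected} if its light cells form a connected graph. The maximal connected subgraphs of $\ma F$ are its {\it clusters}. They partition $\ma F$, and no pair is light in two clusters.

If $\ma U\subsetneq\ma U'$ are connected, then some light cell of $\ma U'$ that is not contained in $\ma U$ is adjacent to one that is. So $\ma U$ can be enlarged inside $\ma U'$, staying connected, by one of three moves:
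\begin{itemize}
\item[$(\alpha)$] add an edge containing a covered pair of $\ma U$;
\item[$(\beta)$] add an edge containing an open pair of $\ma U$;
\item[$(\gamma)$] add a diamond, edge disjoint from $\ma U$, whose axis is light in $\ma U$.
\end{itemize}
By \eqref{glue} no move lowers $\delta$, so connected subgraphs are configurations. If the result of a move has at most $e$ edges, then the added edges meet $V(\ma U)$ only in the named pair, since $\ma F$ is clean. The move then has the following effect, where $j\ge1$ is the number of edges of $\ma U$ containing the named pair in $(\alpha)$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{move}&\text{change of }s&\text{open pairs}&\text{change of }\psi\\\hline
\alpha&+2&j\text{ are created}&2(j-1)\\
\beta&+3&\text{one is lost, none is created}&-1\\
\gamma&+5&\text{unchanged}&-1
\end{array}
\end{equation}

There are two kinds of {\it heavy cells}:
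\begin{itemize}
\item a diamond with an edge containing its axis, $\{abx,aby,xyz\}$; its {\it far pairs} are $az,bz$;
\item two diamonds $\{abx,aby,a'b'x,a'b'y\}$ whose common axis lies in no edge of $\ma F$; its {\it far pairs} are $aa',ab',ba',bb'$.
\end{itemize}
The displayed vertices are distinct because $\ma F$ is clean. A {\it cell} is a light or heavy cell. Every cell is connected, and every configuration properly contained in a cell is a light cell.

\begin{lemma}\label{unique}
Let $\ma U$ be connected with $|\ma U|\le e$, and let $P$ be a far pair of a heavy cell $\ma C\s\ma U$. Then $\ma C$ is the only cell in $\ma U$ whose vertex set contains $P$.
\end{lemma}

\begin{proof}
This holds for $\ma U=\ma C$. We show that it is preserved by a move from $\ma U$ to $\ma U'$ with $|\ma U'|\le e$. Suppose that a cell $\ma C'\s\ma U'$ spans $P$ and is not contained in $\ma U$. If $\ma C'\cap\ma U=\emptyset$, then $P$ is the pair named in the move, so it is light in $\ma U$. Otherwise Fact \ref{modular} shows that $\ma C'\cap\ma U$ is a light cell spanning $P$. Both cases contradict the statement for $\ma U$.
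\end{proof}

\begin{lemma}\label{cells}
If a cluster $\ma K$ contains $h(\ma K)$ heavy cells, then $\psi(\ma K)+2h(\ma K)\ge1$.
\end{lemma}

\begin{proof}
Split $\ma K$ into the components of the relation ``two edges share a pair'', and let $c\ge1$ be their number. A component with $m$ edges is built from one edge by $\alpha$-moves. So $m<e$, it covers $2m+1$ pairs, and it contains at least $m-1$ diamonds. Thus $s(\ma K)=2|\ma K|+c$, and $\ma K$ has at least $|\ma K|-c$ diamonds.

A diamond with a covered axis is the only diamond of some heavy cell of the first kind. An open pair of $\ma K$ lies in no edge of $\ma F$, so if it is the axis of $j$ diamonds, it gives at least $j-1$ heavy cells of the second kind. Hence $u(\ma K)+h(\ma K)\ge|\ma K|-c$, and
$$\psi(\ma K)+2h(\ma K)\ge3(2|\ma K|+c)+2(|\ma K|-c)-8|\ma K|=c.\qedhere$$
\end{proof}

\subsection{Long tags}

\noindent Let $\ma C$ be a cell and let $P\s V(\ma C)$ be a pair. Define $S(\ma C,P)$ to be the set of lengths of the walks whose first member is connected and contains $\ma C$, and whose first joint, if there is one, differs from $P$. In particular $|\ma C|\in S(\ma C,P)$.

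\begin{definition}
A tag at $P$ is a pair $(\ma C,P)$, where $\ma C$ is a heavy cell and $P$ is a far pair of $\ma C$. The tag is long if $S(\ma C,P)$ contains at least one of any two consecutive integers in $[|\ma C|,e]$.
\end{definition}

\begin{lemma}\label{tags}
There are at most two long tags at any pair $P$. There is at most one if $P$ is the axis of a diamond, and none if $P$ lies in an edge.
\end{lemma}

\begin{proof}
Let $(\ma C,P)$ be a long tag and put $S=S(\ma C,P)$. For every other cell $\ma C'$ spanning $P$,
\begin{equation}\label{sum}
e\notin S+S(\ma C',P).
\end{equation}
Otherwise, take two corresponding walks of total length $e$. If their first members shared an edge, their union would be connected and would violate Lemma \ref{unique}. So the first members are edge disjoint. Reversing one walk and joining it to the other at $P$ then contradicts Lemma \ref{walk}.

By Lemma \ref{walk}, $e\notin S$, so $e-1\in S$. By \eqref{sum}, $P$ lies in no edge.

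Next suppose that $(\ma C',P)$ is another long tag with $|\ma C'|=|\ma C|=c\in\{3,4\}$. Since $e\ge8$ is even, the interval $[c,e-c]$ is nonempty and has an odd number of elements. Each of $S$ and $S(\ma C',P)$ contains its first element and at least half of the others. The interval is invariant under $x\mapsto e-x$, so some $x\in S$ has $e-x\in S(\ma C',P)$, contradicting \eqref{sum}.

Thus there are at most two long tags at $P$. If there are two, we may assume that $|\ma C|=4$ and $|\ma C'|=3$. Then $e-3\notin S$ by \eqref{sum}, so $e-2\in S$. By \eqref{sum} again, no diamond spans $P$.
\end{proof}

\subsection{Establishing the upper bound of $\pi(3,2,e)$}

\noindent Let $\Gamma$ be the bipartite graph joining each cluster to all pairs spanned by its cells. Fix a component of $\Gamma$, and let $N$ be the number of pairs in it. To prove \eqref{goal2} it suffices to show that $3N\ge8\sum_{\ma K}|\ma K|$, where sums run over the clusters of this component. Call a cluster {\it large} if it has at least $e$ edges.

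\medskip
\noindent{\it Case 1: the component is a tree with no large cluster.} Put $\ell(\ma K)=s(\ma K)+u(\ma K)$. No pair is light in two clusters, so $N\ge\sum_{\ma K}\ell(\ma K)$. By Lemma \ref{unique}, the degree of $\ma K$ in $\Gamma$ is at least $\ell(\ma K)+2h(\ma K)$. Counting the edges of the tree therefore gives $N\ge\sum_{\ma K}(\ell(\ma K)+2h(\ma K)-1)$. Adding twice the first bound to the second, and using Lemma \ref{cells},
$$3N\ge\sum_{\ma K}\big(3\ell(\ma K)+2h(\ma K)-1\big)\ge\sum_{\ma K}\big(8|\ma K|+\psi(\ma K)+2h(\ma K)-1\big)\ge8\sum_{\ma K}|\ma K|.$$

\noindent{\it Case 2: the component contains a cycle or a large cluster.} Let $t(\ma K)$ be the number of long tags whose cell lies in $\ma K$.

\begin{claim}\label{enough}
Every cluster $\ma K$ of this component satisfies $\psi(\ma K)+t(\ma K)\ge0$.
\end{claim}

By Lemma \ref{tags}, each pair contributes at most $3$ to the sum of $3s(\ma K)+2u(\ma K)+t(\ma K)$. So the claim gives
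$$3N\ge\sum_{\ma K}\big(8|\ma K|+\psi(\ma K)+t(\ma K)\big)\ge8\sum_{\ma K}|\ma K|,$$
as required.

\begin{proof}[Proof of Claim \ref{enough}]
Suppose first that $\ma K$ is large. Any of its cells can be grown to $\ma K$ by adding at most two edges at a time, so all its tags are long. Then $t(\ma K)\ge2h(\ma K)$, and Lemma \ref{cells} applies.

Now let $|\ma K|<e$. There is a sequence $\ma K=\ma K_0,P_1,\ma K_1,P_2,\ldots$ of successively adjacent vertices of $\Gamma$, with $\ma K_i\ne\ma K_{i+1}$ and $P_i\ne P_{i+1}$, that either ends at a large cluster or goes round a cycle forever. For $i\ge1$, grow $\ma K_i$ by moves from a cell spanning $P_i$. Each stage $\ma U$ of this growth gives a walk $\ma K_1,\ldots,\ma K_{i-1},\ma U$. Let $Y$ consist of $0$ and the lengths of all these walks. Consecutive elements of $Y$ differ by at most $4$, and some element is at least $e$.

Let $\ma C_0\s\ma K$ be a cell spanning $P_1$. Build $\ma C_0$ from one edge, using no move or one of the sequences $\alpha$, $\alpha\beta$, $\alpha\gamma$. Then continue until $\ma K$ is reached, choosing a $\beta$-move whenever one is available. Call $\beta$-moves and $\gamma$-moves {\it costly}.

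Each costly move creates a new heavy cell. This is clear except for a $\gamma$-move at an open pair. There the pair lies in no edge of $\ma F$, either by the definition of $\ma C_0$ or because no $\beta$-move was available, so a heavy cell of the second kind appears. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\ma B\s\ma B^+$ be stages of this process with $\ma C_0\s\ma B$ and $|\ma B^+|=|\ma B|+2$. If $b'$ costly moves were used to build $\ma B$, then $t(\ma K)\ge2b'-1$.
\end{itemize}
Indeed, by Lemma \ref{unique} there are at least $2b'-1$ tags $(\ma C,P)$ with $\ma C\s\ma B$ and $P\ne P_1$. For such a tag, growing $\ma C$ to $\ma B$ shows that $S(\ma C,P)$ goes from $|\ma C|$ to $|\ma B|$ in steps of at most $2$. Putting $\ma B$ or $\ma B^+$ in front of the walks above shows that $S(\ma C,P)\supseteq|\ma B|+Y+\{0,2\}$. This set also has steps of at most $2$, so the tag is long. This proves $(*)$.

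Let $b$ be the total number of costly moves. A single edge has $\psi=1$, so $\psi(\ma K)\ge1-b$ by \eqref{table}. We may therefore assume that $b\ge2$. Then the last costly move comes after $\ma C_0$ is complete. Let $\ma B^+$ be the stage that it produces.

If this move is a $\gamma$-move, apply $(*)$ with $\ma B$ the preceding stage. We get $t(\ma K)\ge2b-3\ge b-1$, as needed.

Otherwise, it ends a maximal run of $\rho\ge1$ consecutive $\beta$-moves made after $\ma C_0$. The $\rho$ pairs named in these moves lie in edges of $\ma F$, and by \eqref{table} they were all open when the run began. If the run began at $\ma C_0$, then $\ma C_0$ would be a diamond and $b=\rho=1$, which is excluded. So the run directly follows a move that was made after $\ma C_0$, at a time when no $\beta$-move was available. That move created all $\rho$ open pairs. By \eqref{table} it is an $\alpha$-move, and
$$\psi(\ma K)\ge1-b+2(\rho-1).$$
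Apply $(*)$ with $\ma B$ the stage two moves before $\ma B^+$. If $\rho=1$, then $t(\ma K)\ge2b-3\ge b-1$. If $\rho\ge2$, then $t(\ma K)\ge2b-5\ge b-3$. In both cases $\psi(\ma K)+t(\ma K)\ge0$.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{triple}, the lower bounds}\label{lower}

\subsection{Doubling the girth of a seed}

\begin{definition}
Let $q$ be a positive integer not dividing $e$. Let $\ma F$ be a nonempty clean $r$-graph, and let $\partial_k\ma F\s\ma J\s\binom{V(\ma F)}k$. A configuration in $\ma F$ is exposed if it has at most $e$ edges and spans a $k$-set outside $\ma J$. We call $(\ma F,\ma J)$ a $q$-seed if the size of every exposed configuration is divisible by $q$. Its girth is the least such size, or $\infty$ if there is none.
\end{definition}

\begin{lemma}\label{double}
Let $(\ma F,\ma J)$ be a $q$-seed of finite girth $g$, and let $0<\epsilon<1$. Then there is a $q$-seed $(\ma F',\ma J')$ of girth at least $2g$ with $|\ma J'|/|\ma F'|\le|\ma J|/|\ma F|+\epsilon$.
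\end{lemma}

\begin{proof}
Put $V=V(\ma F)$, $v=|V|$ and $\ma N=\binom Vk\setminus\ma J$. A {\it transversal} is a subset of $V\times[n]$ that projects bijectively onto $V$. Each transversal carries a natural copy of $\ma F$. A $k$-subset of $V\times[n]$ is {\it special} if its projection belongs to $\ma N$.

Let $\xi=\epsilon/(3|\ma N|)$. Choose $\eta>0$ sufficiently small and then $n$ sufficiently large. Colour each special set red independently with probability $p=\xi\eta$. Then select each transversal whose special subsets are all red independently with probability $\sigma=\eta p^{-|\ma N|}n^{k-v}$. In expectation there are $\eta n^k$ selected transversals and $\epsilon\eta n^k/3$ red sets.

The {\it overlap} of sets $U_1,\ldots,U_s$ is $\sum_i|U_i|-|\bigcup_iU_i|$. A family of transversals is {\it linked} if it is connected under the relation of sharing a special set. A family of $s$ transversals, $2\le s\le e$, is {\it bad} if
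\begin{itemize}
\item[(i)] its overlap exceeds $(s-1)k$, or
\item[(ii)] its overlap equals $(s-1)k$, it has no subfamily of type (i), and it is not linked.
\end{itemize}
There are $O(n^{sv-z})$ families of $s$ transversals with overlap at least $z$, where the implied constant depends only on $v$ and $e$. So, for fixed $\eta$, the expected number of selected families of type (i) is $O(n^{k-1})$.

Consider a family of type (ii), and list each of its components in a connected order. Every member but the first meets the union of the earlier members of its component in exactly $k$ vertices, as there is no subfamily of type (i). There are at least two components, and they share no special set. So the family contains at least $s|\ma N|-(s-2)$ distinct special sets. It is selected with probability at most
$$\sigma^sp^{s|\ma N|-s+2}=\xi^{2-s}\eta^2n^{s(k-v)}.$$
Hence the expected number of selected families of type (ii) is at most $C\xi^{-e}\eta^2n^k$ for some $C=C(v,e)$. This is at most $\eta n^k/3$ when $\eta$ is small.

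By linearity of expectation, in some outcome the number of selected transversals exceeds the number of selected bad families plus $1/\epsilon$ times the number of red sets. Delete one member of each selected bad family. We obtain a nonempty family $\ma T$ with no bad subfamily, and there are fewer than $\epsilon|\ma T|$ red sets.

Let $\ma F'$ be the union of the copies of $\ma F$ on the members of $\ma T$, and let $\ma J'=\bigcup_{U\in\ma T}\binom Uk$. Two members of $\ma T$ share at most $k<r$ vertices, so $|\ma F'|=|\ma T||\ma F|$. Also $|\ma J'|\le|\ma T|(|\ma J|+\epsilon)$, which gives the required ratio.

Let $\ma B\s\ma F'$ be a configuration with at most $e$ edges. Split it into nonempty parts $\ma B_1,\ldots,\ma B_s$ lying in the copies on distinct $U_1,\ldots,U_s\in\ma T$. If $s=1$, then $\ma B$ is neither dense nor exposed, and $|\ma B|\ne e$.

Let $s\ge2$, and let $z$ and $z'$ be the overlaps of the sets $V(\ma B_i)$ and of the sets $U_i$, respectively. A vertex lying in $j\ge1$ sets contributes $j-1$ to an overlap, so $z\le z'\le(s-1)k$. On the other hand,
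$$0\le\delta(\ma B)=\sum_i\delta(\ma B_i)+z-(s-1)k,\qquad\text{and}\qquad\delta(\ma B_i)\le0\text{ for all }i.$$
Therefore $\delta(\ma B)=0$, all $\delta(\ma B_i)=0$, and $z=z'=(s-1)k$. The equality $z=z'$ forces $U_i\cap U_j\s V(\ma B_i)$ for all $i\ne j$. The family $U_1,\ldots,U_s$ is not bad, so it is linked, and thus every $V(\ma B_i)$ contains a special set. Each $\ma B_i$ is therefore a copy of an exposed configuration of $(\ma F,\ma J)$. It follows that $|\ma B|\ge2g$ and that $q$ divides $|\ma B|$; in particular $|\ma B|\ne e$. So $\ma F'$ is clean, and $(\ma F',\ma J')$ is a $q$-seed of girth at least $2g$.
\end{proof}

\subsection{Establishing the lower bounds}

\noindent Starting from any $q$-seed $(\ma F,\ma J)$, at most $e$ applications of Lemma \ref{double} give a seed of girth greater than $e/2$. Apply Lemma \ref{packing} to it and let $\epsilon\to0$. This shows that
\begin{equation}\label{seedbound}
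\liminf_{n\to\infty}\frac{f_r(n,er-(e-1)k,e)}{n^k}\ge\frac{|\ma F|}{k!\,|\ma J|}\qquad\text{for every $q$-seed $(\ma F,\ma J)$.}
\end{equation}

For odd $e$, let $\ma F$ consist of two edges sharing exactly $k$ vertices, and let $\ma J=\partial_k\ma F$. This is a $2$-seed with $|\ma J|=2R-1$, so \eqref{seedbound} gives $1/(k!R-k!/2)$. For even $e$, Lemma \ref{packing} applied to a single edge gives $1/(k!R)$, as noted in \cite{GJKKLP,LS}. Together with Section \ref{upper1}, this proves Theorem \ref{general}.

For $r=3$, $k=2$ and $3\nmid e$, let $\ma F=\{abx,aby,xyz\}$ and $\ma J=\partial_2\ma F$, so that $|\ma J|=8$. The pairs outside $\ma J$ are $az$ and $bz$, and the only configuration spanning either is $\ma F$ itself. This is a $3$-seed, so \eqref{seedbound} gives $3/16$. Together with Section \ref{upper2}, this proves Theorem \ref{triple}. \hfill$\square$

\begin{remark}\label{open}
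For $e\in\{12,18,24,\ldots\}$ the results above give $1/6\le\pi(3,2,e)\le3/16$. If $4\nmid e$, then two diamonds with a common axis and no other common vertex, together with their eleven light pairs, form a $4$-seed. In that case $\pi(3,2,e)\ge2/11$. The exact values for $e\in\{12,18,24,\ldots\}$ are all that remains of Question \ref{question}.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BPSWZ} L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang, and J.~Zeng. The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges. arXiv:2610.03323, 2026.

\bibitem{BES} W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os. Some extremal problems on $r$-graphs. In {\em New Directions in the Theory of Graphs}, pages 53--63. Academic Press, 1973.

\bibitem{CHL} Chao, Huang, and Liu. Preprint, 2026. Cited as reported in \cite{BPSWZ}.

\bibitem{DP} M.~Delcourt and L.~Postle. The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$. arXiv:2210.01105, 2022.

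\bibitem{Glock} S.~Glock. Triple systems with no three triples spanning at most five points. {\em Bull. London Math. Soc.}, 51:230--236, 2019.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev, and O.~Pikhurko. On the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os. {\em Proc. Amer. Math. Soc. Ser. B}, 11, 2024. arXiv:2209.14177.

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko, and S.~Sun. On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$. {\em Canad. J. Math.}, 2025. arXiv:2403.04474.

\bibitem{LS} S.~Letzter and A.~Sgueglia. On a problem of Brown, Erd\H{o}s and S\'os. arXiv:2312.03856, 2023.

\bibitem{PS} O.~Pikhurko and S.~Sun. On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem. arXiv:2506.01739, 2025.

\bibitem{Rodl} V.~R\"odl. On a packing and covering problem. {\em European J. Combin.}, 6:69--78, 1985.

\bibitem{Sh} C.~Shangguan. Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity. arXiv:2210.11338, 2022.

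\bibitem{ST} C.~Shangguan and I.~Tamo. Degenerate Tur\'an densities of sparse hypergraphs. {\em J. Combin. Theory Ser. A}, 173:105228, 2020.

\bibitem{WZ} Y.~Wang and J.~Zeng. On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$. arXiv:2603.19345, 2026.

\end{thebibliography}
}
\end{document}
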